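\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\title{\Large\sc A cut-off for Feynman integrals\\
that preserves symmetries to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a cut-off for Feynman integrals with any number of loops
by adding a fixed negative number of compact dimensions of size
$1/\Lambda$. For massive theories of scalar, vector and Dirac fields
without $\gamma_5$, we prove that all graphs are finite, that the Ward
identities of gauge, linear and non-linear symmetries hold exactly at
finite $\Lambda$, and that local counterterms remove the divergences.
Power divergences are kept. At one loop the prescription of Varin,
Davesne, Oertel and Urban is recovered and completed by finite parts.
QED, Yang--Mills theory and chiral models serve as examples.
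\end{abstract}

\section{\sc Introduction}

Dimensional regularization \cite{tHV} respects Ward identities to all
orders \cite{BM}, but it has no scale above which fluctuations are
suppressed, and it discards power divergences. Wilsonian treatments of
effective theories need both \cite{HY}. Building on Veltman's
association of quadratic divergences with the dimension two
\cite{Veltman,HY}, Varin, Davesne, Oertel and Urban \cite{VDOU} gave a
rule which assigns terms in $\Lambda^2$ and $\ln\Lambda^2$ to one-loop
integrals, and checked several Ward identities with it. Their rule
does not define finite parts or higher loops, and no general proof was
given.

At one loop the problem is now well understood. Finite parts
compatible with gauge invariance follow from proper-time cut-offs
\cite{Liao}, loop regularization \cite{Wu}, a modified tensor reduction
\cite{CL}, or suitable families of smooth regulators \cite{PS}. At
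higher orders, implicit regularization \cite{IReg} imposes the
necessary relations on divergent integrals which are left unevaluated.
Explicit bounds on the proper time of worldlines or circuits have been
used for two-loop Yang--Mills theory \cite{PSZ}, and more recently for
QED and scalar theories \cite{Bakr}. A recent two-loop study of
Yang--Mills theory with a cut-off in position space requires additional
counter-vertices \cite{IK}.

Invariant cut-offs valid to all orders do exist at the level of the
action. Examples are the lattice, higher covariant derivatives with
Pauli--Villars fields \cite{AF}, and the $SU(N|N)$ construction
\cite{AKMT}; see \cite{chiralcut} for chiral lagrangians. These are
designed for one class of theories at a time and bring new vertices
with them.

Here we give a single rule for the integrals themselves. It uses the
vertices of dimensional regularization, keeps Euclidean invariance,
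and applies to renormalizable and effective theories alike. We prove
finiteness, exact Ward identities and locality of the counterterms for
any number of loops. To our knowledge, no earlier cut-off on the
integrals has been shown to have these three properties in this
generality.

The closest construction is that of L\"uscher \cite{Luscher}, who
defined dimensional regularization by continuing heat-kernel
integrands in the number of compact extra dimensions. There the
regulator is removed by sending this number to zero. We hold it at a
negative value and use the inverse radius as the cut-off. The extra
components of vector fields would then survive at low energy. We
eliminate them by the orbifold projection familiar from Kaluza--Klein
models \cite{DDG}.

Sect.~2 describes the obstacles to a multi-loop proper-time cut-off.
Sect.~3 contains the construction and the proofs. Gauge theories and
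chiral models are treated in Sects.~4 and 5, and the one-loop integrals
are collected in the appendix.

\section{\sc Proper-time approach beyond one loop}

We work in Euclidean space and write $\int_k=\int d^4k/(2\pi)^4$. Let
$T(m^2)$ be a regularized value of $\int_k(k^2+m^2)^{-1}$. Invariance
under shifts of $k$ requires
\begin{equation}
\int_k\frac{k_\mu k_\nu}{(k^2+m^2)^2}=\frac{\delta_{\mu\nu}}{2}\,T .
\end{equation}
If we could take the four-dimensional trace and cancel $k^2+m^2$
against the denominator, we would get $2T=T+m^2T'$ and hence $T''=0$.
But $T''$ is a convergent positive integral. The quantity $k^2$ must
therefore contain more than the four components $k_\mu$; this
obstruction is discussed in \cite{CL}.

With several loops, the obvious cut-offs meet further problems. A
lower bound on the total proper time leaves subdivergences. A bound on
each line turns a cancelled propagator into $e^{-(k^2+m^2)/\Lambda^2}$
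instead of $1$. One may also bound the determinant of the Gaussian
loop integration. For a figure-eight graph this means
$t_1t_2>\Lambda^{-4}$, and the first loop gives
$\int dt_1/t_1^2=\Lambda^4t_2$. This depends on the other loop and is
not a mass counterterm.

We thus need a weight on the Schwinger parameters which vanishes when
any loop shrinks, passes to the contracted graph when a line shrinks,
and does not depend on long lines. It must come with a rule for the
additional components of momenta and fields. Compact dimensions supply
all of this.

\section{\sc Consistent approach to all orders}

\subsection{Definition}

The fields $\phi_a$ are scalars (including ghosts) and vectors, of
dimension $[a]=1$, and Dirac spinors, with $[a]=3/2$. The action is
$S=\frac12\phi K\phi+S_I$. Here $S_I$ is a formal series in a coupling
$g$, starting at first order, with local polynomial coefficients. The
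action is written with $\partial_\mu$, $\delta_{\mu\nu}$ and spinor
bilinears containing antisymmetrized products of $\gamma_\mu$. We
exclude $\gamma_5$ and the $\epsilon$ tensor, so the same expression
defines an action in any dimension. As in dimensional regularization,
a symmetry means one that follows in every dimension from the tensor
and Clifford algebra.

We assume that the propagators have, in every dimension, the form
\begin{equation}
K^{-1}(k)=\frac{P(k)}{Q(k^2)}\,,\qquad
Q(x)=\prod_{i=1}^q(x+m_i^2)\,,\qquad {\rm Re}\,m_i^2\ge m^2>0\,,
\label{prop}
\end{equation}
where $P$ is a covariant matrix polynomial with
$\deg P_{ab}-2q\le[a]+[b]-4$. This allows covariant gauges and mixing.
We write
\begin{equation}
\frac1{Q(x)}=\int_0^\infty d\alpha\,\rho(\alpha)\,e^{-\alpha x}\,,
\qquad |\rho(\alpha)|\le\alpha^{q-1}e^{-m^2\alpha}\,,
\label{rho}
\end{equation}
$\rho$ being the convolution of the functions $e^{-m_i^2\alpha}$.

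First let $N\ge0$ be an integer. Add $N$ circles of radius $1/\Lambda$
with coordinates $y_j$, and average the lagrangian over them. The new
momentum components are integer multiples of $\Lambda$. Spinors take
values in $\mathbb C^4\otimes(\mathbb C^2)^{\otimes N}$, with
\begin{equation}
\Gamma_\mu=\gamma_\mu\otimes1\,,\qquad
\Gamma_j=\gamma_5\otimes\sigma_3^{(1)}\cdots\sigma_3^{(j-1)}
\sigma_1^{(j)}\,.
\end{equation}
The action is invariant under the commuting reflections
\begin{equation}
R_j:\quad y_j\to-y_j\,,\quad A_j\to-A_j\,,\quad
\psi\to\sigma_3^{(j)}\psi\,,\quad\bar\psi\to\bar\psi\,\sigma_3^{(j)}\,.
\end{equation}
We keep only invariant fields, so that each propagator carries the
projector $\Pi=\prod_j\frac12(1+R_j)$. The invariant fields which do
not depend on $y$ are exactly the original four-dimensional ones, and
on them the action is the original one. We call them light fields. All
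external legs, sources and background fields are taken to be light.

Let $G$ be a connected graph with $E$ lines, with the routing of its
spinor lines specified. Replace each $1/Q(k_e^2)$ by
$e^{-\alpha_ek_e^2}$, perform the loop integrals and sums, and call the
result $F_G(\alpha;N)$. We now make its dependence on $N$ explicit.

Expanding the projectors gives a sign $s_e=\pm1$ for each line and each
extra direction. In one such direction, an integer momentum $n_e$
leaves one end of the line $e$ and $s_en_e$ arrives at the other. Let
$\mathcal F_s$ be the set of $n\in\mathbb Z^E$ which conserve momentum
at all vertices. A direction whose index does not occur in the
numerator contributes the factor
\begin{equation}
Z_G(\alpha)=2^{-E}\sum_{s}\ \prod_{\mathcal C}
\Big(1+\prod_{e\in\mathcal C}s_e\Big)
\sum_{n\in\mathcal F_s}\exp\Big(-\Lambda^2\sum_e\alpha_en_e^2\Big)\,.
\label{Z}
\end{equation}
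The product runs over the closed spinor loops $\mathcal C$ and comes
from the traces over $\mathbb C^2$. All terms are non-negative, and
those with $n=0$ add up to one. Hence $Z_G\ge1$.

Next split every contracted index of the numerator into ordinary and
extra values. A term in which the extra indices take $u$ distinct
values occurs $N(N-1)\cdots(N-u+1)$ times. It vanishes unless each
$\Gamma_j$ occurs an even number of times on each spinor line. In that
case the $\Gamma_j$ cancel in pairs and leave only signs. Each of the
$u$ directions therefore gives a sum $Y$ of the form (\ref{Z}), with a
monomial in the $\Lambda n_e$ and an $s$-dependent sign inserted. Thus
\begin{equation}
F_G(\alpha;N)=\sum_{\rm terms}N(N-1)\cdots(N-u+1)\;
\bar F\;Y_1\cdots Y_u\;Z_G^{\,N-u}\,,
\label{F}
\end{equation}
where $\bar F$ is an ordinary four-dimensional Gaussian integral. The
sum is finite, and its list of terms does not depend on $N$.

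The right-hand side makes sense for real $N$. We fix $\nu>0$ and
\emph{define} the regularized graph by
\begin{equation}
\boxed{\ I_G=\int_0^\infty\prod_e d\alpha_e\,\rho(\alpha_e)\;
F_G(\alpha;-\nu)\ }
\label{def}
\end{equation}
For a scalar graph without numerator, this just multiplies the usual
Schwinger integrand by $Z_G^{-\nu}$.

The continuation is unambiguous because of the following fact.
\begin{quote}
(U) A finite sum $\sum_ip_i(N)z_i^N$, with polynomials $p_i$ and
$z_i>0$, vanishes for all real $N$ if it vanishes for all integers
$N\ge0$.
\end{quote}
Indeed, after collecting equal $z_i$, the largest one with $p_i\neq0$
would dominate as $N\to\infty$. So any relation between integrands
which holds at fixed $\alpha$ for integer $N$ also holds at $N=-\nu$.

As an example, put $\theta(t)=\sum_{n\in\mathbb Z}e^{-\Lambda^2tn^2}$.
For a single loop of total proper time $t$,
\begin{equation}
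Z=\theta(t)\quad\mbox{(closed spinor loop)}\,,\qquad
Z=\tfrac12[1+\theta(t)]\quad\mbox{(otherwise)}\,.
\label{Zone}
\end{equation}
For the two-loop scalar sunset,
\begin{equation}
4Z=\sum_{n_1+n_2+n_3=0}e^{-\Lambda^2\sum_e\alpha_en_e^2}
+\theta(\alpha_1+\alpha_2)+\theta(\alpha_1+\alpha_3)
+\theta(\alpha_2+\alpha_3)\,.
\end{equation}
At $\alpha_3=0$ this gives the $Z$ of the figure-eight. For
$\alpha_3\to\infty$ it tends exponentially to the $Z$ of the loop
formed by lines 1 and 2, as Sect.~2 demands.

\subsection{Finiteness}

We allow the polynomial $Q$, of degree $q_e$, to depend on the line,
and expand the numerator in monomials of degree $v_e$ in the momentum
of line $e$. A connected subgraph $\gamma$ with $L(\gamma)$ loops has
the four-dimensional degree of divergence
$\omega(\gamma)=4L(\gamma)+\sum_{e\in\gamma}(v_e-2q_e)$. We require
\begin{equation}
\omega(\gamma)<\nu L(\gamma)\qquad
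\mbox{whenever }L(\gamma)\ge1\,.
\label{H}
\end{equation}
For vertices of dimensions $\Delta_v$ one has
$\omega\le4+\sum_v(\Delta_v-4)$. So $\nu=6$ suffices to all orders in a
renormalizable theory, even with one insertion of dimension five, such
as a term of the BRST variation of the action. It also suffices for
scalar theories with two derivatives per vertex, where
$\omega\le2L+2$. In any other theory a large enough $\nu$ works up to
any given order.

\begin{theorem}
Under condition (\ref{H}), the integral (\ref{def}) and its derivatives
with respect to the external momenta converge absolutely.
\end{theorem}

We use Hepp sectors \cite{Hepp} and set $\Lambda=1$. Let
$\alpha_1<\dots<\alpha_E$, and let $\gamma_i$ consist of the first $i$
lines. Call $f$ a chord if it closes a loop when added to
$\gamma_{f-1}$. The other lines form a spanning tree. Let $\beta_e$ be
the smallest $\alpha_i$ such that $e$ lies in a component of $\gamma_i$
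containing a loop ($\beta_e=\infty$ if there is none). Put
$z=\prod_f(1+\alpha_f^{-1/2})$, the product being over chords.

\begin{lemma}
\begin{enumerate}
\item[(i)] $Z_G/z$ lies between two positive constants.
\item[(ii)] For each monomial of the numerator,
\begin{equation}
|F_G(\alpha;-\nu)|\le C\,z^{-\nu}\prod_f\alpha_f^{-2}
\prod_e(1+\beta_e^{-1/2})^{v_e}\,,
\label{bound}
\end{equation}
where $C$ is a polynomial in the masses and in the size $|p|$ of the
external momenta. Each derivative with respect to $p$ costs at most a
factor of order $1+\alpha_E^{1/2}$.
\item[(iii)] Let $F_G^0$ be defined like $F_G$, but with $n_E=0$ in
all extra directions. If $\alpha_E\ge1$, then $F_G-F_G^0$ obeys the
bounds (ii) with an additional factor $e^{-\alpha_E/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=\sum_e\alpha_ek_e^2$, taken either in one extra direction or in
the four ordinary ones. For any signs $s$, the chord momenta determine
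all the others, and $X\ge\sum_f\alpha_fk_f^2$. The sum of $e^{-X/4}$
over an extra direction is therefore at most $Cz$, and its integral
over the ordinary directions is at most $C\prod_f\alpha_f^{-2}$. If all
$s_e=1$, the chord momenta are unconstrained and $n_f$ flows only
through lines $e\le f$. Then $X\le C\sum_f\alpha_fn_f^2$, and this part
of (\ref{Z}) alone gives the lower bound in (i).

For (ii) we use
\begin{equation}
|k_e|\le C\big(|p|+\beta_e^{-1/2}X^{1/2}\big)\,.
\end{equation}
This is clear if $\beta_e=\alpha_e$. Otherwise $e$ belongs to a tree
component of the set of lines with $\alpha<\beta_e$. Momentum
conservation then writes $k_e$ as a signed sum of external momenta and
of momenta of lines with $\alpha\ge\beta_e$, which proves the
inequality. Powers of $X$ are absorbed by $e^{-X/2}$. This bounds
$\bar F$ and each ratio $Y_i/Z_G$ in (\ref{F}), and (\ref{bound})
follows from (i). To differentiate, route $p$ through the spanning
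tree. A derivative either lowers the degree of the numerator or brings
down $\alpha_ek_e$, which is at most $(\alpha_EX)^{1/2}$; a further
derivative of this factor gives $\alpha_e$.

For (iii), the terms omitted from $Z_G$ or $Y_i$ have $X\ge\alpha_E$,
so that $e^{-X/2}\le e^{-\alpha_E/4}e^{-X/4}$. The restricted sum
$Z_G^0$ still obeys (i). Indeed, if the last line is a chord, its
factor in $z$ is at most 2. If it is not, it disconnects the graph,
and $n_E=0$ holds automatically when all $s_e=1$. Replacing the factors
of (\ref{F}) one at a time gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem 1]
The parameters larger than 1 are controlled by the exponential in
(\ref{rho}). For the others, $\alpha_1<\dots<\alpha_{i_0}<1$, put
$\alpha_i=x_ix_{i+1}\cdots x_{i_0}$ with $0<x_i<1$. The subgraph
$\gamma_i$ contains one chord per loop. Hence (\ref{rho}) and
(\ref{bound}) give the majorant $\prod_ix_i^{\eta_i-1}dx_i$, with
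\begin{equation}
2\eta_i=2\sum_{e\le i}q_e+(\nu-4)L(\gamma_i)
-\sum_{e:\,\beta_e\le\alpha_i}v_e\,.
\end{equation}
A tree component of $\gamma_i$ contributes $2\sum q_e>0$ to this
expression. A component $\gamma$ with loops contributes
$\nu L(\gamma)-\omega(\gamma)>0$. So all $\eta_i$ are positive.
\end{proof}

\subsection{Ward identities}

Let $\langle\,\cdot\,\rangle_J$ denote the sum of connected regularized
graphs with one insertion, in the presence of sources $J$. An integral
over an insertion includes the average over $y$.

\begin{theorem}
Assume (\ref{H}) for the graphs involved. The following statements
hold exactly at finite $\Lambda$.
\begin{enumerate}
\item[(a)] $I_G$ is linear in the numerator and independent of the
routing of momenta.
\item[(b)] A factor $k_e^2+m_i^2$ of the numerator may be cancelled
against the same factor of $Q(k_e^2)$. If no denominator remains on
$e$, one obtains the graph $G/e$ in which $e$ is contracted to a point,
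or zero if both ends of $e$ are at the same vertex.
\item[(c)] Let $\delta\phi_a$ be a covariant local variation,
polynomial in the fields and their derivatives at each order in $g$. If
$\delta S=\int\mathcal B$ in every dimension, then
\begin{equation}
\Big\langle\int\mathcal B\Big\rangle_J
=\int J_a\,\langle\delta\phi_a\rangle_J\,.
\label{Ward}
\end{equation}
\end{enumerate}
\end{theorem}

For $\mathcal B=0$, Eq.~(\ref{Ward}) is the Ward or Slavnov--Taylor
identity of the symmetry. An explicit breaking enters only through its
classical insertion, and no Jacobian appears. The proof follows the
dimensional one \cite{BM}, in which a cancelled propagator becomes a
boundary term in its Schwinger parameter (see also \cite{Xu}).

\begin{proof}
Part (a) is true for $F_G$ at integer $N$, and hence at $N=-\nu$ by
(U).

For the same reason, multiplying the numerator by $k_e^2$ acts on $F_G$
as $-\partial/\partial\alpha_e$. By Theorem 1 we may integrate over
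$\alpha_e$ first, keeping the other parameters positive:
\begin{equation}
\int_0^\infty d\alpha_e\,\rho\,
\Big(m_i^2-\frac{\partial}{\partial\alpha_e}\Big)F_G
=\lim_{\alpha_e\to0}\rho F_G
+\int_0^\infty d\alpha_e\,(\rho'+m_i^2\rho)\,F_G\,.
\end{equation}
If $q_e\ge2$, then $\rho(0)=0$, and $\rho'+m_i^2\rho$ is the density
(\ref{rho}) of $Q(x)/(x+m_i^2)$. If $q_e=1$, then $\rho(0)=1$ and
$\rho'+m_i^2\rho=0$. It remains to find the limit.

Suppose that $e$ has distinct ends. Then $k_e$ is fixed by the other
momenta, so $\bar F$, $Y_i$ and $Z_G$ are continuous at $\alpha_e=0$.
For integer $N$ the line reduces there to the projector $\Pi$. It acts
as the identity, because the vertices are invariant and all their
other legs are projected. Thus $F_G=F_{G/e}$ at $\alpha_e=0$, and (U)
extends this to $N=-\nu$.

Suppose instead that $e$ is a loop by itself, with degree of divergence
$\omega$ before the cancellation. Then (\ref{bound}) gives
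$\rho F_G=O(\alpha_e^{(\nu-\omega)/2})$, which tends to zero. This
proves (b).

For (c), insert $\int\delta\phi_a(K\phi)_a$ and follow the line which
starts at $K\phi$. Its numerator is $KP=Q$, so (b) removes it. If it
returns to the insertion, the graph vanishes. Otherwise it ends on a
vertex of $-S_I+\int J\phi$. By Wick's theorem the contracted graphs
add up to the insertion of
$\int\delta\phi_a(J_a-\delta S_I/\delta\phi_a)$. Therefore
\begin{equation}
\Big\langle\int\delta\phi_a\frac{\delta S}{\delta\phi_a}\Big\rangle_J
=\int J_a\,\langle\delta\phi_a\rangle_J\,.
\end{equation}
For every integer $N$, the insertion on the left has the same vertices
as $\int\mathcal B$. The Schwinger integrands then agree at $N=-\nu$ by
(U).
\end{proof}

\subsection{Removal of the cut-off}

We still have to show that (\ref{def}) regularizes the intended
four-dimensional theory. Assume that the vertices of order $g^r$ have
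dimension at most $d_r=4+\tau r$, with an integer $\tau\ge0$.
Renormalizable theories have $\tau=0$, and a chiral lagrangian
expanded in $g=1/f$ has $\tau=1$.

For a connected amputated function differentiated $\ell$ times in the
momenta, let $\Delta$ be $\ell$ plus the dimensions of its legs. This
is an integer, since spinors come in pairs. As renormalization
conditions we prescribe, at order $r$, the values at zero momentum of
all functions with $\Delta\le d_r$. These values are covariant tensors
built from $\delta_{\mu\nu}$ and $\gamma_\mu$, independent of
$\Lambda$. Counterterms are expanded in a fixed basis of such
operators, each extended to $4+N$ dimensions as in Sect.~3.1. Sources
of composite operators can be included as non-propagating legs. Below,
$c$ denotes exponents which depend on the order.

\begin{theorem}
Let $\nu>d_r$. The renormalization conditions can be met through order
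$g^r$ by local counterterms. Those of order $r$ have dimension
$\Delta\le d_r$ and coefficients $O(\Lambda^{d_r-\Delta}\ln^c\Lambda)$.
As $\Lambda\to\infty$, the Green functions converge, with an error
$O(\Lambda^{-1}\ln^c\Lambda)$, to those of the four-dimensional theory
renormalized with the same conditions.
\end{theorem}

We shall see that our graphs obey Polchinski's equation \cite{Pol} up
to an exponentially small source. The induction of \cite{KKS}, which
tolerates irrelevant terms at the cut-off scale \cite{Kopper}, can then
be adapted.

\begin{proof}
\emph{Flow equation.} For $0\le\lambda\le\Lambda$, let
$V^\lambda=S_I+\dots$ generate the connected amputated graphs with all
$\alpha_e<\lambda^{-2}$. Let $V^\lambda_{r,n}$ be its part of order $r$
with $n\ge1$ light legs. The full amputated functions are given by
$V^0$.

A derivative with respect to $\lambda$ sets the largest parameter equal
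to $\lambda^{-2}$. Write $F_G=F_G^0+(F_G-F_G^0)$ for this line. At
integer $N$, only light fields propagate on it in $F_G^0$. So $F_G^0$
is the graph cut at this line and rejoined with the four-dimensional
kernel, and by (U) this remains true at $N=-\nu$. With Grassmann signs
understood,
\begin{gather}
\partial_\lambda V=\frac12\,\dot C_{ab}\Big(
\frac{\delta^2V}{\delta\phi_a\delta\phi_b}
-\frac{\delta V}{\delta\phi_a}\frac{\delta V}{\delta\phi_b}\Big)
+\mathcal E\,,\label{flow}\\
\dot C(k)=-2\lambda^{-3}\rho(\lambda^{-2})\,P(k)\,e^{-k^2/\lambda^2}\,,
\end{gather}
where $\mathcal E$ collects the differences $F_G-F_G^0$.

Take $\Lambda\ge2m$ and put $\kappa=\lambda+m$. Let $\mathcal P$ stand
for polynomials in $\ln(\Lambda/m)$ and $|p|/\kappa$, with non-negative
coefficients independent of $\lambda$ and $\Lambda$. From (\ref{prop})
and (\ref{rho}),
\begin{equation}
|\partial^\ell\dot C_{ab}(k)|\le{\rm const}\;
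\kappa^{[a]+[b]-5-\ell}\,e^{-k^2/2\kappa^2}\,.
\label{Cdot}
\end{equation}

\emph{Boundedness.} We prove the bound on the counterterms together
with
\begin{equation}
|\partial^\ell V^\lambda_{r,n}|\le\kappa^{d_r-\Delta}\,\mathcal P\,.
\label{A}
\end{equation}
The induction ascends in $r$ and, at fixed $r$, descends in $n$. Only
finitely many $n$ occur at each order. The bare vertex $(r,n)$ enters
$V_{r,n}$ additively, so it can be chosen to satisfy the
renormalization conditions. All other graphs of $V_{r,n}$ contain only
vertices which come earlier in the induction.

These other graphs satisfy (\ref{H}), since $\omega\le d_r$. In units
$\Lambda=1$ their vertices are bounded by powers of $\ln(\Lambda/m)$,
and the estimates of Sect.~3.2 for $\alpha_e<1$ are uniform in
$m/\Lambda$. Their sum at $\lambda=\Lambda$ is therefore at most
$\Lambda^{d_r-\Delta}\mathcal P$. In $\mathcal E$, the parameters
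between $\Lambda^{-2}$ and $\lambda^{-2}$ give at most a power of
$\Lambda/\lambda$. Part (iii) of the lemma then yields
\begin{equation}
|\partial^\ell\mathcal E_{r,n}|\le\Lambda^{d_r-\Delta-1}
(\Lambda/\lambda)^c\,e^{-\Lambda^2/4\lambda^2}\,\mathcal P
\le\Lambda^{-1}\kappa^{d_r-\Delta}\,\mathcal P\,.
\label{Ebound}
\end{equation}
The remaining terms of (\ref{flow}) contain $V_{r,n+2}$ and products of
orders $r_1+r_2=r$. By (\ref{Cdot}), the induction hypothesis and
$d_{r_1}+d_{r_2}=d_r+4$, the whole right-hand side is at most
$\kappa^{d_r-\Delta-1}\mathcal P$.

If $\Delta>d_r$, the bare vertex does not contribute, and integrating
down from $\lambda=\Lambda$ gives (\ref{A}). If $\Delta\le d_r$,
integrating up from the renormalization condition at $\lambda=0$ gives
(\ref{A}) at $p=0$. Taylor's formula, applied in descending order of
$\ell$, extends it to all $p$. Finally, (\ref{A}) at $\lambda=\Lambda$
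and $p=0$ bounds the bare vertex $(r,n)$ as claimed.

\emph{Convergence.} Let $V'$ be either of two theories with the same
renormalization conditions. The first is ours with a cut-off
$\Lambda'\in[\Lambda,2\Lambda]$. The second is the four-dimensional
theory with $\alpha_e>\Lambda^{-2}$ on every line, which obeys
(\ref{flow}) with $\mathcal E=0$. Both satisfy (\ref{A}) and
(\ref{Ebound}). We claim that
\begin{equation}
|\partial^\ell(V-V')^\lambda_{r,n}|\le
\Lambda^{-1}\kappa^{d_r-\Delta+1}\,\mathcal P\,.
\label{B}
\end{equation}
At $\lambda=\Lambda$ this follows from (\ref{A}). In the same inductive
order, (\ref{A}), (\ref{Ebound}) and the earlier cases of (\ref{B})
bound the difference of the two flow equations by
$\Lambda^{-1}\kappa^{d_r-\Delta}\mathcal P$. For $\Delta\ge d_r+1$ we
integrate down from $\Lambda$. For $\Delta\le d_r$ we integrate up at
$p=0$, where the difference vanishes initially, and use Taylor's
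formula again. This proves (\ref{B}).

Now set $\lambda=0$. The first choice of $V'$, summed over successive
doublings of $\Lambda$, gives convergence at the stated rate. The
second identifies the limit.
\end{proof}

Exact identities and local divergences are the two analytic
ingredients of the usual proof that symmetric counterterms suffice
\cite{Weinberg}. The remaining step, the classification of invariant
local terms, does not involve the regulator and is not repeated here.

\section{\sc QED and Yang--Mills vacuum polarization}

At one loop $Z$ depends only on the total proper time, so Feynman
parameters can be used as usual. Put $w(t)=Z(t)^{-\nu}$, with $Z$ from
(\ref{Zone}), and
\begin{equation}
J_i(m^2)=\int_0^\infty\frac{dt}{t^{1+i}}\;w(t)\,e^{-tm^2}\,.
\end{equation}
For QED, with $M^2=m^2+x(1-x)p^2$, the electron loop is
\begin{equation}
\Pi_{\mu\nu}=4e^2\int_0^1dx\int_k
\frac{2k_\mu k_\nu-\delta_{\mu\nu}(k^2+M^2)
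+2x(1-x)(p^2\delta_{\mu\nu}-p_\mu p_\nu)}{(k^2+M^2)^2}\,.
\end{equation}
By Eq.~(\ref{master}) of the appendix, the first two terms give $J_1$
and $-J_1$ with the same coefficient. Hence, for every $\Lambda$,
\begin{equation}
\Pi_{\mu\nu}=\frac{e^2}{2\pi^2}\,(p^2\delta_{\mu\nu}-p_\mu p_\nu)
\int_0^1dx\,x(1-x)\,J_0(M^2)\,.
\end{equation}
The divergent part has the familiar coefficient
$e^2\ln\Lambda^2/12\pi^2$. With a photon mass as infrared regulator,
the gauge variation of $S$ is linear in $A_\mu$. Eq.~(\ref{Ward}) then
gives the Ward--Takahashi identities to all orders.

Yang--Mills theory shows the purpose of the reflections. In the
background Feynman gauge \cite{Abbott}, the gluon operator is
$-D^2\delta_{MN}-2F_{MN}$, and the background $F$ has only
four-dimensional components. The ordinary components of the gluon and
the ghosts have the weight $w$. A component $A_j$ has no mode with
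$n_j=0$, so the extra components together have the weight
$N(Z-1)Z^{N-1}$, which becomes
\begin{equation}
\hat w=-\nu\,(Z-1)\,Z^{-\nu-1}\,.
\end{equation}
We give all fluctuations a common mass and send it to zero at
$p\neq0$. The coefficient of $p^2\delta_{\mu\nu}-p_\mu p_\nu$ in the
self-energy is then
\begin{equation}
-\frac{g^2C_A}{16\pi^2}\int_0^1dx\int_0^\infty\frac{dt}{t}\,
e^{-tx(1-x)p^2}\Big[4w-\tfrac12(1-2x)^2(2w+\hat w)\Big]\,.
\end{equation}
The first term comes from $F_{MN}$, and the second counts the gluon
components minus the ghosts as real adjoint scalars. Since $\hat w$
vanishes at both ends of the $t$ integral, it contributes no
logarithm. The coefficient of $\ln(\Lambda^2/p^2)$ in the double
integral is $4-\frac13=\frac{11}{3}$, as required. Without the
reflections it would be $\frac{11}{3}+\frac{\nu}{6}$.

\section{\sc Chiral models}

The $\pi$--$\sigma$--$\rho$--$a_1$ model of \cite{UBW}, used as a test
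in \cite{VDOU}, has an $O(4)$ symmetry broken only by a linear term
$h\sigma$. When its tree-level masses satisfy (\ref{prop}),
Eq.~(\ref{Ward}) for an axial rotation gives
\begin{equation}
h\,G_{\pi\pi}(0)=\langle\sigma\rangle\,.
\label{Gold}
\end{equation}
Here $G_{\pi\pi}$ is the full pion propagator, including the mixing
with the $a_1$. This form of the Goldstone theorem holds to all orders
at finite $\Lambda$.

A non-linear symmetry is a stronger test. Consider $n$ pions with
\begin{equation}
\mathcal L=\tfrac12(\partial\pi)^2+\tfrac12(\partial\sigma)^2-h\sigma\,,
\qquad\sigma=\sqrt{f^2-\pi^2}\,,\qquad h=fm^2\,.
\end{equation}
The variation $\delta\pi_a=\epsilon_a\sigma$ again leads to
(\ref{Gold}), to all orders for $\nu=6$. At one loop the vertices are
$(\pi\cdot\partial\pi)^2/2f^2$ and $m^2(\pi^2)^2/8f^2$. With
$T=J_1(m^2)/16\pi^2$, Theorem 2(b) gives
$\int_kk^2/(k^2+m^2)=-m^2T$, and we find
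\begin{equation}
G_{\pi\pi}^{-1}(p)=p^2\Big(1+\frac{T}{f^2}\Big)
+m^2\Big(1+\frac{nT}{2f^2}\Big)\,,\qquad
\langle\sigma\rangle=f\Big(1-\frac{nT}{2f^2}\Big)\,.
\end{equation}
These expressions satisfy (\ref{Gold}) to this order. The quadratic
divergence survives in both of them. There is no pion mass term of
order $\Lambda^4/f^2$, although no measure term has been added to the
action.

\section{\sc Conclusions}

Eq.~(\ref{def}) defines a cut-off for graphs with any number of loops.
It keeps power divergences and finite parts, obeys the Ward identities
exactly, and is removed by local counterterms. The one-loop rule of
\cite{VDOU} is its divergent part at lowest order.

The results concern Euclidean perturbation theory, and we do not claim
unitarity at finite $\Lambda$. Couplings with $\gamma_5$ are not
covered. The proofs assume positive masses, so massless fields need an
infrared mass. Any breaking which this mass causes appears in
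(\ref{Ward}) as a classical insertion, and we have not studied its
removal to all orders. Finally, as with any cut-off, the coefficients
of power divergences depend on the scheme. Here they depend on $\nu$
and on the spin of the fields in the loop.

\section*{\sc Appendix: Table of integrals}

Let $\delta_{\mu_1\dots\mu_{2h}}$ be the sum over all pairings of the
indices. The Gaussian integral gives, for $b\ge1$,
\begin{equation}
\int_k\frac{k_{\mu_1}\cdots k_{\mu_{2h}}}{(k^2+m^2)^b}
=\frac{\delta_{\mu_1\dots\mu_{2h}}}{16\pi^2\,2^h\,(b-1)!}\;
J_{h+2-b}(m^2)\,.
\label{master}
\end{equation}
The integral is zero for $b\le0$. Powers of $k^2$ in the numerator are
removed by writing $k^2=(k^2+m^2)-m^2$ and using Theorem 2(b).

Regard $w$ as a function of $\xi=t\Lambda^2$. It behaves like
$\xi^{\nu/2}$ at the origin and tends exponentially to 1. An
integration by parts in $J_0$, together with $dJ_1/dm^2=-J_0$, gives
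\begin{align}
J_0&=\ln\frac{\Lambda^2}{m^2}+c_0+O(m^2/\Lambda^2)\,,\\
J_1&=c_2\Lambda^2-m^2\Big(\ln\frac{\Lambda^2}{m^2}+c_0+1\Big)
+O(m^4/\Lambda^2)\,,
\end{align}
where $c_0=-\gamma_E-\int_0^\infty d\xi\,w'(\xi)\ln\xi$ and
$c_2=\int_0^\infty d\xi\,w(\xi)/\xi^2$. The divergent parts are
therefore
\begin{multline}
\int_k\frac{(k^2)^l\,k_{\mu_1}\cdots k_{\mu_{2h}}}{(k^2+m^2)^b}
\simeq\frac{\delta_{\mu_1\dots\mu_{2h}}}{16\pi^2\,2^h\,(h+1)!}\\
\times\begin{cases}
(h+1)\,c_2\Lambda^2-b\,m^2\ln\Lambda^2\,,&b=l+h+1\,,\\
\ln\Lambda^2\,,&b=l+h+2\,.
\end{cases}
\end{multline}
After Wick rotation these are the fifteen entries of the table in
\cite{VDOU}, with $c_2\Lambda^2$ as the squared cut-off.

The rule used there, $d=2$ for quadratic and $d=4$ for logarithmic
divergences, can now be derived. Inserting $k^2$ multiplies the
Gaussian integral $t^{-2}w$ by $d(t)/2t$, where
\begin{equation}
d(t)=4-2t\,\partial_t\ln w\,.
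\end{equation}
This effective dimension runs from $4-\nu$ at short times to $4$ at
long times. Logarithms come from $t\Lambda^2\gg1$, where $d=4$.
Quadratic divergences average $d(t)$ with the measure $w\,dt/t^2$.
Since $\int dt\,\partial_tw/t=\int dt\,w/t^2$, this average is exactly
$2$, for any $\nu>2$.

\begin{thebibliography}{99}
\bibitem{tHV} G.~'t Hooft and M.~Veltman, Nucl.\ Phys.\ B {\bf 44}
(1972) 189.
\bibitem{BM} P.~Breitenlohner and D.~Maison, Commun.\ Math.\ Phys.\
{\bf 52} (1977) 11.
\bibitem{HY} M.~Harada and K.~Yamawaki, Phys.\ Rep.\ {\bf 381} (2003) 1.
\bibitem{Veltman} M.~Veltman, Acta Phys.\ Polon.\ B {\bf 12} (1981) 437.
\bibitem{VDOU} T.~Varin, D.~Davesne, M.~Oertel and M.~Urban,
arXiv:hep-ph/0611220.
\bibitem{Liao} M.~Oleszczuk, Z.\ Phys.\ C {\bf 64} (1994) 533;
S.-B.~Liao, Phys.\ Rev.\ D {\bf 56} (1997) 5008.
\bibitem{Wu} Y.-L.~Wu, Int.\ J.\ Mod.\ Phys.\ A {\bf 18} (2003) 5363.
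\bibitem{CL} G.~Cynolter and E.~Lendvai, arXiv:1002.4490;
arXiv:1509.07407.
\bibitem{PS} A.~Padilla and R.G.C.~Smith, arXiv:2401.10981;
arXiv:2412.12261.
\bibitem{IReg} A.~Cherchiglia {\it et al.}, arXiv:2006.10951.
\bibitem{PSZ} J.M.~Pawlowski, M.G.~Schmidt and J.-H.~Zhang,
arXiv:0812.0008.
\bibitem{Bakr} M.~Bakr, arXiv:2606.22666; M.~Bakr and T.~Zhang,
arXiv:2608.11721.
\bibitem{IK} A.V.~Ivanov and N.V.~Kharuk, arXiv:2606.03494.
\bibitem{AF} A.A.~Slavnov, Theor.\ Math.\ Phys.\ {\bf 13} (1972) 1064;
M.~Asorey and F.~Falceto, Phys.\ Rev.\ D {\bf 54} (1996) 5290.
\bibitem{AKMT} S.~Arnone, Yu.A.~Kubyshin, T.R.~Morris and J.F.~Tighe,
arXiv:hep-th/0106258.
\bibitem{chiralcut} I.A.~Shushpanov and A.V.~Smilga,
arXiv:hep-ph/9807237; H.~Krebs and E.~Epelbaum, arXiv:2312.13932.
\bibitem{Luscher} M.~L\"uscher, Ann.\ Phys.\ {\bf 142} (1982) 359.
\bibitem{DDG} K.R.~Dienes, E.~Dudas and T.~Gherghetta, Nucl.\ Phys.\ B
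{\bf 537} (1999) 47.
\bibitem{Hepp} K.~Hepp, Commun.\ Math.\ Phys.\ {\bf 2} (1966) 301.
\bibitem{Xu} Y.~Xu, arXiv:2612.00178.
\bibitem{Pol} J.~Polchinski, Nucl.\ Phys.\ B {\bf 231} (1984) 269.
\bibitem{KKS} G.~Keller, C.~Kopper and M.~Salmhofer, Helv.\ Phys.\ Acta
{\bf 65} (1992) 32; V.F.~M\"uller, arXiv:hep-th/0208211.
\bibitem{Kopper} C.~Kopper, arXiv:hep-th/0508143.
\bibitem{Weinberg} S.~Weinberg, {\it The Quantum Theory of Fields},
Vol.~2 (Cambridge University Press, 1996), Chap.~17.
\bibitem{Abbott} L.F.~Abbott, Nucl.\ Phys.\ B {\bf 185} (1981) 189.
\bibitem{UBW} M.~Urban, M.~Buballa and J.~Wambach, Nucl.\ Phys.\ A
{\bf 697} (2002) 338.
\end{thebibliography}
\end{document}
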